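\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\TP}{\operatorname{TP}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\Bcy}{\operatorname{B^{cy}}}

\title[$K$-theory of truncated polynomial algebras via TP]
{On the $K$-theory of truncated polynomial algebras, via periodic
topological cyclic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
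\maketitle

\section{Introduction}

\noindent
Hesselholt and Madsen \cite{HMPolytopes} determined the $K$-groups of
$k[x]/(x^e)$, for $k$ a perfect field of characteristic $p$, using equivariant
homotopy theory and the geometry of cyclic polytopes. Speirs \cite{Speirs}
replaced the polytopes by an induction through Tate spectral sequences. Sulyma
\cite{Sulyma}, extending a calculation of Mathew \cite{Mathew}, gave a third
proof through syntomic and crystalline cohomology. Both later proofs compute
the source and the target of the Nikolaus--Scholze map
$\varphi-\can\colon \TC^-\to\TP$, or of its motivic graded pieces, and then
find the kernel. Here we give a proof in which only the target is computed, and
that computation takes a single cofiber sequence.

\begin{theorem}[{\cite[Theorem A]{HMPolytopes}}]\label{main}
Let $k$ be a perfect field of characteristic $p>0$ and let $e\geq 1$. For every
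$r\geq 1$,
\[
K_{2r-1}(k[x]/(x^e),(x))\cong \WW_{re}(k)/V_e\WW_r(k),
\]
and the relative $K$-groups of even degree vanish.
\end{theorem}

The proof runs as follows. Throughout, $A=k[x]/(x^e)$, $I=(x)$ and $W=W(k)$.
The letter $m$ denotes a positive integer, and
\[
\nu(m)=\begin{cases} m & \text{if } e\nmid m,\\ e & \text{if } e\mid m.\end{cases}
\]
Giving $x$ weight one splits $\TC^-(A,I)$ and $\TP(A,I)$ into factors
$\TC^-(m)$ and $\TP(m)$. We establish three isomorphisms
\begin{equation}\label{outline}
K_{2r-1}(A,I)\;\cong\prod_{re<m\leq pre}\TP_{2r-1}(m)
\;\cong\prod_{re<m\leq pre}W/\nu(m)\;\cong\;\WW_{re}(k)/V_e\WW_r(k).
\end{equation}
The first is induced by the trace to $\TP$. It comes from two connectivity
bounds which are exactly complementary: in degrees $2r-1$ and $2r$, the map
$\varphi$ is bijective in weights $m\leq re$ and $\can$ is bijective in weights
$m>re$. For the second, we cone off at most one free circle cell from the
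weight $m$ Hochschild complex of $\ZZ[x]/(x^e)$. This does not change the Tate
construction, and it leaves only the group $\ZZ/\nu(m)$ in one odd degree. The
third is given by the ghost components with indices $re<m\leq pre$.

Compared with \cite{Speirs}, this removes the spectral sequences, the induction
on the $p$-adic valuation of $m$, the extension problems, and the final case
analysis. Compared with \cite{Sulyma}, it removes the motivic filtration, the
crystalline comparison, the Nygaard filtration, and the calculation of the
divided Frobenius on divided powers. From trace methods we use the
Dundas--Goodwillie--McCarthy theorem, the Nikolaus--Scholze formula, the
structure of $\THH(k)$, and the general formula for $\THH$ of a pointed monoid
algebra. Each is stated where it is used. Everything specific to truncated
polynomials is proved below, including the value of Connes' operator.

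\subsection{Relation to earlier work}
The setting of Section~\ref{sec:THH}, the argument for Lemma~\ref{bounds}, and
the use of the equivariant map $\ZZ\to\THH(k)$ are taken from Speirs
\cite{Speirs} and Hesselholt--Nikolaus \cite{HN}. That $\varphi$ is invertible
in low weights and $\can$ in high weights is also the mechanism in those papers
and in \cite{Sulyma}, and Riggenbach \cite{Riggenbach} uses a similar recursion
to treat perfectoid coefficients. The product of the groups $W/\nu(m)$ in
\eqref{outline} appears in \cite{Sulyma}, indexed by the prime-to-$p$ part of
$m$. The groups $\TP_*(m)$ are known from \cite{Horiuchi, Speirs}, and
Lemma~\ref{hochschild} from \cite{BACH}. The use of the Euler derivation in its
proof is a classical device, see \cite{Goodwillie}. Lemma~\ref{witt} is a
reindexed form of the $p$-typical decomposition. What is contributed here is
the shorter route: eliminating $\TC^-$ by connectivity before computing it, and
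finding $\TP(m)$ by coning off a free cell.

\section{Witt vectors and ghost components}

\noindent
We first put the right-hand side of Theorem~\ref{main} into the form used in
\eqref{outline}. Recall from \cite[Section 1]{HesselholtBig} that the ghost
components $w_m(a)=\sum_{i\mid m} i\,a_i^{m/i}$ of a big Witt vector are ring
homomorphisms, and that $w_mV_e$ equals $e\,w_{m/e}$ if $e\mid m$ and $0$
otherwise.

If $a\equiv b \bmod p$ in $W$, then $a^j\equiv b^j\bmod j$ for all $j\geq1$.
Hence $w_m\colon\WW(W)\to W/m$ factors through the quotient $\WW(k)$. The terms
with $m/i$ prime to $p$ vanish modulo $m$, so the resulting homomorphism is
\[
w_m\colon \WW(k)\longrightarrow W/m,\qquad
w_m(a)=\sum_{pi\,\mid\, m} i\,[a_i]^{m/i},
\]
where $[-]$ is the Teichm\"uller lift. If $m\leq pN$, it factors through
$\WW_N(k)$, the ring of Witt vectors with coordinates $a_1,\dots,a_N$.

\begin{lemma}\label{witt}
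The maps $w_m$ induce isomorphisms
\[
\WW_N(k)\cong\prod_{N<m\leq pN}W/m
\qquad\text{and}\qquad
\WW_{re}(k)/V_e\WW_r(k)\cong\prod_{re<m\leq pre}W/\nu(m).
\]
\end{lemma}

\begin{proof}
Let $N<m\leq pN$ and write $m=p^sj$ with $p\nmid j$. Then
$j,pj,\dots,p^{s-1}j$ are exactly the indices $i\leq N$ with prime-to-$p$ part
$j$, and as $m$ varies these lists partition $\{1,\dots,N\}$. Their
contribution to $w_m(a)$ is
\[
j\sum_{t=0}^{s-1}p^t\,[a_{p^tj}]^{p^{s-t}}.
\]
Since $k$ is perfect, this expression defines a bijection $k^s\to W/p^s=W/m$.
The other terms of $w_m(a)$ involve only indices with prime-to-$p$ part less
than $j$. So any system of equations $w_m(a)=b_m$, $N<m\leq pN$, is triangular
and has a unique solution. This gives the first isomorphism.

Apply it with $N=r$ and $N=re$. For $r<l\leq pr$, the map $V_e$ sends the
factor $W/l$ to the factor $W/el$ by multiplication by $e$. The numbers $el$
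are all the multiples of $e$ with $re<el\leq pre$. Passing to the cokernel
therefore replaces $W/m$ by $W/e$ when $e\mid m$ and leaves the other factors
unchanged.
\end{proof}

\section{Hochschild homology and Connes' operator}

\noindent
Let $R=\ZZ[x]/(x^e)$, with $x$ of weight one, and let $C(m)$ be the weight $m$
summand of the Hochschild complex of $R$ over $\ZZ$. We write $d$ for Connes'
operator, and we put $S=R\otimes R=\ZZ[x,y]/(x^e,y^e)$, so that
$\HH_*(R)=\Tor^S_*(R,R)$.

We use Rinehart's form of the Cartan homotopy formula, which holds for any
algebra; see \cite{Rinehart} or \cite[Section 4.1]{Loday}. A derivation $D$ of
$R$ defines a class in $\Ext^1_S(R,R)$, and hence a cap product
$\iota_D\colon\HH_{n+1}(R)\to\HH_n(R)$. It also acts on Hochschild chains by
$L_D(a_0\otimes\dots\otimes a_n)=\sum_i a_0\otimes\dots\otimes Da_i\otimes\dots\otimes a_n$.
The formula says that, up to sign conventions,
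\begin{equation}\label{cartan}
\iota_D\,d+d\,\iota_D=L_D\qquad\text{on }\HH_*(R).
\end{equation}

\begin{lemma}\label{hochschild}
Let $q=\lceil m/e\rceil$.
\begin{enumerate}
\item If $e\mid m$, then $C(m)$ is quasi-isomorphic to
$\ZZ\xrightarrow{e}\ZZ$, placed in degrees $2q$ and $2q-1$.
\item If $e\nmid m$, then $C(m)$ is quasi-isomorphic to
$\ZZ[2q-2]\oplus\ZZ[2q-1]$, and $d\colon H_{2q-2}\to H_{2q-1}$ is
multiplication by $\pm m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta=x-y$ and $\Delta=(x^e-y^e)/(x-y)$. These are monic polynomials in
$x$ over $\ZZ[y]/(y^e)$ with product $x^e$. Hence
\[
P_*=\bigl(\cdots\xrightarrow{\Delta}S\xrightarrow{\delta}S
\xrightarrow{\Delta}S\xrightarrow{\delta}S\bigr)
\]
is a free resolution of $R$. It is graded if the generators of $P_{2i}$ and
$P_{2i+1}$ are given weights $ie$ and $ie+1$. Tensoring with $R$ over $S$ gives
\[
\cdots\xrightarrow{ex^{e-1}}R\xrightarrow{0}R\xrightarrow{ex^{e-1}}R\xrightarrow{0}R .
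\]
Write $m=(q-1)e+j$ with $1\leq j\leq e$. The weight $m$ part of this complex
has two basis elements. One is $x^{j-1}$ in degree $2q-1$. The other is $x^j$
in degree $2q-2$ if $j<e$, and $1$ in degree $2q$ if $j=e$. This gives both
quasi-isomorphisms.

Now let $j<e$, and let $D$ be the derivation with $Dx=x$, so that $L_D=m$ on
$C(m)$. Its class in $\Ext^1_S(R,R)$ is represented, up to sign, by the cocycle
$P_1\to R$, $1\mapsto x$. The polynomial $x\Delta-ex^e\in\ZZ[x,y]$ vanishes at
$y=x$, so $x\Delta=\delta g$ for some $g\in S$. The cocycle therefore lifts to
the chain map $P_{n+1}\to P_n$ given by $x$ for even $n$ and by $g$ for odd
$n$. Thus $\iota_D$ takes the generator $x^{j-1}$ of $H_{2q-1}C(m)$ to the
generator $\pm x^j$ of $H_{2q-2}C(m)$. It vanishes on $H_{2q-2}C(m)$ for degree
reasons. On that group \eqref{cartan} reads $\iota_Dd=\pm m$, and so $d=\pm m$.
\end{proof}

\section{Topological Hochschild homology and the Frobenius}\label{sec:THH}

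\noindent
Let $\TT$ be the circle group and write $E=\THH(k)$. All actions on spectra
are in the Borel sense of \cite{NS}. We need three facts about $E$, which come
from B\"okstedt periodicity.
\begin{enumerate}
\item[(a)] The ring map $\varphi\colon E\to E^{tC_p}$ is a connective cover,
and its target has no odd homotopy. Thus its fiber has homotopy only in degrees
$\leq-3$.
\item[(b)] The group $\pi_nE^{t\TT}$ is isomorphic to $W$ for even $n$ and is
zero for odd $n$.
\item[(c)] There is a $\TT$-equivariant map of $\mathbb{E}_\infty$-rings
$\ZZ\to E$, where $\TT$ acts trivially on $\ZZ$.
\end{enumerate}
For (a) and (b) see \cite[Theorem 6.1 and Proposition 6.2]{BMS}. For (c),
compose the map for $\FF_p$ in \cite[Corollary IV.4.13]{NS} with
$\THH(\FF_p)\to E$.

For a pointed $C_p$-space $Y$, let $\alpha_Y$ be the natural composite
\[
E^{tC_p}\otimes Y^{C_p}\longrightarrow E^{tC_p}\otimes(\Sigma^\infty Y)^{tC_p}
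\longrightarrow(E\otimes Y)^{tC_p},
\]
whose second map is the lax monoidal structure of the Tate construction. If
$\Pi$ is any pointed monoid, its cyclic bar construction $B=\Bcy(\Pi)$ is the
realization of the pointed cyclic set $[n]\mapsto\Pi^{\wedge(n+1)}$. Repeating
a simplex $p$ times defines, through edgewise subdivision, a homeomorphism
$\psi\colon B\to B^{C_p}$. The pointed monoid algebra $k(\Pi)$ satisfies
\[
\THH(k(\Pi))\simeq E\otimes B,\qquad\text{with Frobenius }
\alpha_B\circ(\varphi\otimes\psi).
\]
This is \cite[Theorem 7.1]{HMFinite}; see \cite[Sections 3.1 and 3.2]{SpeirsAxes}
for its formulation in the language of \cite{NS}. The reduced chains of $B$
form the Hochschild complex of $\ZZ(\Pi)$, and the $\TT$-action induces Connes'
operator on its homology \cite[proof of Proposition 1.4.5]{HesselholtCurves}.

Take $\Pi=\{0,1,x,\dots,x^{e-1}\}$, so that $k(\Pi)=A$. Sorting simplices by
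weight splits $B$ as the wedge of $S^0$ and pointed $\TT$-spaces $B(m)$. These
satisfy $\ZZ\otimes B(m)\simeq C(m)$, and $\psi$ maps $B(m)$ homeomorphically
onto $B(pm)^{C_p}$. A nondegenerate $n$-simplex has weight at least $n$, so
after subdivision $B(m)$ is a finite $C_p$-CW-complex. The summand $S^0$
accounts for $\THH(k)$, which leaves
\[
\THH(A,I)\simeq\bigoplus_{m\geq1}X(m),\qquad X(m)=E\otimes B(m).
\]
The Frobenius restricts to equivariant maps
$\varphi_m\colon X(m)\to X(pm)^{tC_p}$.

\begin{lemma}\label{bounds}
Let $q=\lceil m/e\rceil$. Then $X(m)$ has homotopy only in degrees $\geq 2q-2$,
and the fiber of $\varphi_m$ has homotopy only in degrees $\leq 2q-3$.
\end{lemma}

\begin{proof}
The map $\alpha_Y$ is an equivalence for every finite pointed $C_p$-CW-complex
$Y$. Indeed, its source and target preserve cofiber sequences, it is the
identity for $Y=S^0$, and both sides vanish for $Y=(C_p)_+$. Taking $Y=B(pm)$
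identifies the fiber of $\varphi_m$ with $F\otimes B(m)$, where $F$ is the
fiber of $\varphi\colon E\to E^{tC_p}$.

If $M$ is a $\ZZ$-module spectrum, then Lemma~\ref{hochschild} shows that
$M\otimes B(m)\simeq M\otimes_\ZZ C(m)$ is an extension of two shifts $M[i]$
with $2q-2\leq i\leq 2q$. Apply this to $M=E$, which is connective, and to the
$E$-module $M=F$, which has homotopy only in degrees $\leq-3$ by (a).
\end{proof}

\section{Periodic topological cyclic homology}

\noindent
Put $\TC^-(m)=X(m)^{h\TT}$ and $\TP(m)=X(m)^{t\TT}$. We compute the homotopy
groups of the second spectrum, and then compare the first with it.

\begin{proposition}\label{periodic}
The group $\TP_n(m)$ is isomorphic to $W/\nu(m)$ for odd $n$ and is zero for
even $n$. In particular $\TP(m)=0$ if $p\nmid m$.
\end{proposition}

\begin{proof}
Let $q=\lceil m/e\rceil$, and regard $C(m)\simeq\ZZ\otimes B(m)$ as a
$\ZZ$-module spectrum with $\TT$-action. If $e\mid m$, put $Q=C(m)$. If
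$e\nmid m$, a generator of $H_{2q-2}C(m)$ extends to an equivariant map
\[
(\ZZ\otimes\TT_+)[2q-2]\longrightarrow C(m)
\]
from the free object, and we let $Q$ be its cofiber. The homology of the source
has a basis $u,du$ with $u$ in degree $2q-2$. By Lemma~\ref{hochschild}, the
map is therefore bijective on $H_{2q-2}$ and multiplication by $\pm m$ on
$H_{2q-1}$.

In both cases the only homology of $Q$ is $\ZZ/\nu(m)$, in degree $2q-1$. The
space of automorphisms of such a module is discrete and $B\TT$ is simply
connected, so the $\TT$-action on $Q$ is trivial. By (c) we have an equivariant
equivalence $X(m)\simeq E\otimes_\ZZ C(m)$. Since the Tate construction
vanishes on the induced spectrum $E\otimes\TT_+$, we get
\[
\TP(m)\simeq(E\otimes_\ZZ Q)^{t\TT}\simeq\bigl(E^{t\TT}/\nu(m)\bigr)[2q-1].
\]
Now use (b) and the fact that $W$ is torsion-free. If $p\nmid m$, then the
divisor $\nu(m)$ of $m$ is a unit in $W$.
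\end{proof}

For a bounded below spectrum $X$ with $\TT$-action, the natural map
$X^{t\TT}\to(X^{tC_p})^{h(\TT/C_p)}$ is a $p$-completion
\cite[Lemma II.4.2]{NS}. Proposition~\ref{periodic} shows that each $\TP(m)$ is
already $p$-complete. Taking homotopy fixed points of $\varphi_m$ thus gives a
map $\varphi\colon\TC^-(m)\to\TP(pm)$.

\begin{lemma}\label{dichotomy}
Let $r\in\ZZ$, and let $n$ be $2r-1$ or $2r$.
\begin{enumerate}
\item If $m\leq re$, then $\varphi\colon\TC^-_n(m)\to\TP_n(pm)$ is bijective.
\item If $m>re$, then $\can\colon\TC^-_n(m)\to\TP_n(m)$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough that the fiber of the map in question have no homotopy in degrees
$2r-2$, $2r-1$ and $2r$. Let $q=\lceil m/e\rceil$. If $m\leq re$, then
$q\leq r$. Homotopy fixed points preserve upper bounds on homotopy, so by
Lemma~\ref{bounds} the fiber of $\varphi$ lies in degrees
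$\leq 2q-3\leq 2r-3$. If $m>re$, then $q\geq r+1$. The fiber of $\can$ is
$\Sigma X(m)_{h\TT}$, and homotopy orbits preserve lower bounds, so this fiber
lies in degrees $\geq 2q-1\geq 2r+1$.
\end{proof}

\section{Topological cyclic homology}

\noindent
As $I$ is nilpotent, the cyclotomic trace $K(A,I)\to\TC(A,I)$ is an equivalence
\cite[Theorem 7.0.0.2]{DGM}; this is the integral form of McCarthy's theorem
\cite{McCarthy}. For $X=\THH(A,I)$, the Nikolaus--Scholze formula
\cite[Corollary 1.5 and Section II.4]{NS} gives a fiber sequence
\[
\TC(A,I)\longrightarrow X^{h\TT}\xrightarrow{\ \varphi-\can\ }
\prod_{\ell\text{ prime}}(X^{tC_\ell})^{h(\TT/C_\ell)}.
\]
The factors with $\ell\neq p$ vanish, because $\ell$ acts invertibly on $X$. By
Lemma~\ref{bounds} the connectivity of $X(m)$ tends to infinity with $m$. So
the sum of the $X(m)$ is also their product, and the same is true of their
homotopy orbits. Homotopy fixed points and the Tate construction therefore
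both carry this sum to a product, and the sequence becomes
\begin{equation}\label{fiber}
\TC(A,I)\longrightarrow\prod_{m\geq1}\TC^-(m)
\xrightarrow{\ \varphi-\can\ }\prod_{m\geq1}\TP(m).
\end{equation}

\begin{theorem}\label{window}
Let $r\in\ZZ$, and let $n$ be $2r-1$ or $2r$. Then $\can$ induces an
isomorphism
\[
\TC_n(A,I)\cong\prod_{re<m\leq pre}\TP_n(m).
\]
\end{theorem}

\begin{proof}
Put $N=re$. Given $(b_m)\in\prod_m\TP_n(m)$, consider the equations
\begin{equation}\label{system}
\varphi(a_{m/p})-\can(a_m)=b_m\qquad(m\geq1)
\end{equation}
in unknowns $a_m\in\TC^-_n(m)$, where the first term is omitted if $p\nmid m$.
Choose the $a_m$ with $N<m\leq pN$ arbitrarily. We claim that this choice
extends to exactly one solution.

By Lemma~\ref{dichotomy}(2), the equations with $m>pN$ determine the $a_m$ with
$m>pN$, one at a time in increasing order. By Lemma~\ref{dichotomy}(1), the
equations with $m=pl$ and $l\leq N$ determine the $a_l$ with $l\leq N$, one at
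a time in decreasing order. The remaining equations have $p\nmid m$, and they
hold because $\TP_n(m)=0$. This proves the claim.

Thus $\varphi-\can$ is surjective on homotopy in every degree, and
\eqref{fiber} identifies $\TC_n(A,I)$ with the group of solutions of
\eqref{system} for $b=0$. By the claim, this group projects isomorphically onto
$\prod_{N<m\leq pN}\TC^-_n(m)$. On these factors $\can$ is bijective, again by
Lemma~\ref{dichotomy}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{window} and Proposition~\ref{periodic} give $K_{2r}(A,I)=0$ and
\[
K_{2r-1}(A,I)\cong\prod_{re<m\leq pre}W/\nu(m).
\]
By Lemma~\ref{witt}, this product is isomorphic to $\WW_{re}(k)/V_e\WW_r(k)$.
\end{proof}

\end{document}
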